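\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notion}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\uV}{\underline{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AHD}{A$\mathcal{HD}$}

\keywords{Classification; Real rank zero; Extension; Total K-theory}
\subjclass[2020]{Primary 46L35, Secondary 46L80, 19K35}

\begin{document}

\title[Classification by latticed total K-theory]
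{A short proof of the classification by latticed total K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of An, Li and Liu that
latticed total K-theory classifies a class of unital extensions of real rank
zero. Two direct arguments with projections take the place of nuclear dimension,
the corona factorization property and the unital Ext-groups. The invariant is
taken with the class of the unit, as it is in the original proof. We show that
this is necessary: the scale alone determines the algebra only up to a full
corner.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Elliott's programme seeks to describe nuclear C*-algebras by K-theory. Three of
its results concern us. Kirchberg and Phillips classified the Kirchberg algebras
satisfying the UCT (see \cite{Rbook}). Kirchberg classified the nuclear
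$\cO_2$-stable algebras by their ideal lattices (see \cite{Gabe}). Dadarlat and
Gong classified the \AHD{} algebras of real rank zero by ordered total K-theory
\cite{DG}.

A method for passing from classified algebras to their extensions was found by
R\o rdam \cite{R97} and developed in \cite{ERR09,ERR14,GR}. An and Liu applied it
to extensions of \AHD{} algebras, with the total Cuntz semigroup as invariant
\cite{AL}. An, Li and Liu \cite{ALL} then allowed algebras of all three kinds, so
that an extension may contain both finite and infinite projections.

\subsection{The invariant}
The latticed total K-theory $\uV(E)$ of \cite{ALL} is a pre-ordered monoid. An
element consists of the Murray--von Neumann class of a projection, together with
K-theory classes of the ideal which that projection generates. The definition is
recalled in Section~\ref{sec:inv}.

One point about the unit needs care. The scaled invariant $\uV_u(E)$ is defined in
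\cite{ALL} as $\uV(E)$ together with the set $\Delta(E)$ of classes of projections
in $E$. The proof of the main theorem there begins by taking an isomorphism of
scaled invariants of unital algebras to preserve $[1]$. This is automatic when the
unit is finite, but not in general. In fact, if only $\Delta(E)$ is required to be
preserved, the theorem is false (Example~\ref{ex}). We therefore state it with the
class of the unit, and treat the scale separately.

\subsection{Main results}
Let $\cL$ be the class of countable direct sums in which each summand is an \AHD{}
algebra of real rank zero, a UCT Kirchberg algebra, or a separable nuclear
$\cO_2$-stable algebra of real rank zero. The following is
\cite[Theorems 1.2 and 5.11]{ALL}, read as just explained.

\begin{theorem}\label{main}
For $i=1,2$, let
$$e_i:\quad 0\to B_i\to E_i\xrightarrow{\pi_i}A_i\to0$$
be a unital extension with trivial boundary maps, where $B_i\in\cL$ is stable and
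$A_i\in\cL$ is unital and simple. Then $E_1\cong E_2$ if and only if there is a
latticed isomorphism $\uV(E_1)\to\uV(E_2)$ sending $[1_{E_1}]$ to $[1_{E_2}]$.
\end{theorem}

\begin{corollary}\label{scale}
Let $e_1,e_2$ be as above. If a latticed isomorphism $\uV(E_1)\to\uV(E_2)$ maps
$\Delta(E_1)$ onto $\Delta(E_2)$, then $E_1\cong pE_2p$ for a full projection
$p\in E_2$. If moreover $1_{E_2}$ is finite, then $E_1\cong E_2$.
\end{corollary}

We keep the outline of \cite{R97,AL,ALL}: identify the ideals, identify the
quotients, and compare the two extensions. The proof becomes simpler in three
places.

\emph{Absorption.} In \cite{ALL}, nuclear dimension bounds for the three kinds of
summand give the corona factorization property, and this gives absorption. We
check the criterion of Elliott and Kucerovsky directly, by comparing projections
(Lemma~\ref{large}). The conclusion could also be extracted from \cite{OPR,KN}.
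The construction is in the spirit of \cite{HR}, and pure largeness is treated as a
comparison property in \cite{BG}.

\emph{The unit.} In \cite{ALL}, the extensions are compared through Wei's
universal coefficient theorem for the strong unital Ext-group \cite{W}; see also
\cite{GR}. We use only the ordinary UCT, and exhibit $E_1$ and $E_2$ as corners of
one algebra, cut by equivalent projections (Proposition~\ref{unit}). The statement
of that proposition is a known consequence of \cite{W,GR}. The idea that
$\mathrm{KK}(A,B)$ accounts for the ambiguity in the unit also appears in those
papers and in \cite{MT}.

\emph{Reading the invariant.} All that we need from \cite[Sections 3 and 4]{ALL}
is reproved in Lemmas~\ref{groth} and~\ref{ideals}. The long argument of
\cite[Lemma 4.17]{ALL}, which determines the type of the quotient, is replaced by
asking whether $-[1]$ is positive in $\K_0(A_i)$.

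No result of \cite{ALL} is assumed. Apart from standard facts, we quote the three
classification theorems above, the UCT, and the Elliott--Kucerovsky theorem. The
original proof rests on these as well.

Section~\ref{sec:pre} fixes notation and states the quoted results.
Section~\ref{sec:inv} recalls the invariant and lifts its isomorphisms to the
ideals. Section~\ref{sec:class} contains the two arguments with projections and
the proof of the theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Terminology and notation}

\begin{notion}
Ideals are closed and two-sided. We write $V(E)$ for the monoid of Murray--von
Neumann classes $[p]$ of projections in $E\otimes\cK$, with its algebraic
pre-order, and $[p]_0$ for the class in $\K_0(E)$. The ideal of $E$ generated by
$p$ is $I_p$. For an ideal $I$ we regard $V(I)$ as a submonoid of $V(E)$. A
projection $p$ is finite if $[p]+v=[p]$ forces $v=0$, and a nonzero $p$ is
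properly infinite if $2[p]\le[p]$. We call $V(E)$ \emph{almost unperforated} if
$(n+1)v\le nw$ for some $n\ge1$ implies $v\le w$.
\end{notion}

\begin{notion}\label{rr0}
Let $E$ be separable and of real rank zero. Then so are its stabilization and its
hereditary subalgebras. It has an increasing approximate unit of projections, and
projections lift from its quotients \cite{BP}. The map $I\mapsto V(I)$ is an order
isomorphism from the ideals of $E$ onto the hereditary submonoids of $V(E)$
\cite[Theorem 2.3]{Z}. An extension of algebras of real rank zero with trivial
boundary maps has real rank zero \cite[Proposition 4]{LR}.
\end{notion}

\subsection{Total K-theory and the class $\cL$}

\begin{notion}
We write total K-theory as
$$\uK(E)=\K_0(E)\oplus\K'(E),\qquad
\K'(E)=\K_1(E)\oplus\bigoplus_{n\ge2}\K_*(E;\mathbb Z_n).$$
A map is \emph{$\Lambda$-linear} if it is graded and commutes with the coefficient
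and Bockstein operations.

An \AHD{} algebra is an inductive limit of finite direct sums of matrix algebras
over unital dimension drop intervals and of algebras $PM_n(C(X))P$, where $X$ is a
point, an interval, a circle or a two-dimensional Moore space. For such an algebra
$F$, the Dadarlat--Gong cone $\uK(F)_+$ consists of the pairs $([p]_0,x)$ with $x$
in the image of $\K'(I_p)\to\K'(F)$. The scale is the set of $[p]_0$ with
$p\in F$.
\end{notion}

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorems 9.1 and 9.4]{DG})} For \AHD{} algebras of real rank
zero, every $\Lambda$-linear isomorphism of $\uK$ matching the cones and the
scales is induced by a $*$-isomorphism. If the algebras are unital and simple, so
is every graded isomorphism of $\K_*$ matching $\K_0^+$ and $[1]_0$.
\item[(ii)] {\rm(\cite[Theorem 8.4.1]{Rbook})} For stable UCT Kirchberg algebras,
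every graded isomorphism of $\K_*$ is induced by a $*$-isomorphism. The same holds
for unital ones if $[1]_0$ is preserved.
\item[(iii)] {\rm(\cite[Corollary 6.14]{Gabe})} Separable, nuclear, stable,
$\cO_2$-stable algebras with isomorphic ideal lattices are isomorphic.
\end{enumerate}
\end{theorem}

\begin{notion}\label{decomp}
Algebras in $\cL$ are separable, nuclear and of real rank zero. A unital simple
one is an \AHD{} algebra or a UCT Kirchberg algebra, because a simple
$\cO_2$-stable algebra is purely infinite and KK-equivalent to $0$. In either case
it satisfies the UCT.

If $B\in\cL$ is stable, then so are its summands. By Theorem~\ref{known}(ii), a
UCT Kirchberg summand with zero K-theory is $\cO_2\otimes\cK$. Collecting summands
gives
$$B=F\oplus S\oplus O,$$
where $F$ is an \AHD{} algebra, $S$ is a direct sum of UCT Kirchberg algebras with
\emph{nonzero} K-theory, and $O$ is $\cO_2$-stable. Each ideal of $O$ is
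$\cO_2$-stable, and so has zero K-theory.
\end{notion}

\begin{lemma}\label{proj}
The monoid $V$ of an \AHD{} algebra is cancellative. For $B$ as in \ref{decomp},
$V(B)$ is almost unperforated, and its finite classes are exactly those in $V(F)$.
\end{lemma}

\begin{proof}
Projections over a dimension drop interval are classified by rank. Nonzero vector
bundles over a connected complex of dimension at most two are classified by rank
and first Chern class, and all values occur. So in each building block $V$ is
cancellative, and a projection is subequivalent to any projection of strictly
larger rank. The latter gives almost unperforation. Both properties pass to direct
sums and inductive limits.

Every nonzero projection over $S\oplus O$ is properly infinite
\cite[Proposition 4.5 and Theorem 4.16]{KR}. Thus $nw\le w$ for all
$w\in V(S\oplus O)$, and the remaining assertions follow.
\end{proof}

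\subsection{Extensions of C*-algebras}
In this subsection $B\ne0$ is separable and stable. For matrices over the
multiplier algebra $\M(B)$, we write $x\oplus y$ for the block diagonal sum, and
$x\equiv y$ if $x-y$ has entries in $B$. By Kasparov's stabilization theorem
\cite[13.6.2]{Bl},
\begin{equation}\label{stab}
Q\oplus1\sim1\quad\text{for every projection $Q$ in a matrix algebra over $\M(B)$.}
\end{equation}

\begin{notion}\label{codim}
We recall the essential codimension, which originates in \cite{BDF}. Let
$N=\{(x,y)\in\M(B)\oplus\M(B):x\equiv y\}$. The second coordinate map is a split
surjection with kernel $B$, so $\K_0(B)\subset\K_0(N)$. For projections
$P\equiv Q$ in $M_m(\M(B))$, put
$$[P:Q]=[(P,Q)]_0-[(Q,Q)]_0\in\K_0(B).$$
This is additive under $\oplus$, and it has the following two properties.
\begin{enumerate}
\item[(a)] If a C*-subalgebra $D\subset M_m(\M(B))$ contains $M_m(B)$, $P$ and
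$Q$, then the image of $[P:Q]$ in $\K_0(D)$ is $[P]_0-[Q]_0$.
\item[(b)] If $[P:Q]=0$, then for some $n\ge1$ there is $v\in M_{m+n}(\M(B))$ with
$v^*v=P\oplus1_n$, $vv^*=Q\oplus1_n$ and $v\equiv P\oplus1_n$.
\end{enumerate}
For (a), make the same construction with $D$ in place of $\M(B)$ and apply the
first coordinate map. For (b), choose $n$ and a partial isometry $(v_1,v_2)$ over
$N$ from $(P,Q)\oplus1_n$ to $(Q,Q)\oplus1_n$, and take $v=v_2^*v_1$.
\end{notion}

Consider two extensions $0\to B\to E_i\to A\to0$ with trivial boundary maps. A
\emph{congruence} is a graded isomorphism $\K_*(E_1)\to\K_*(E_2)$ which induces
the identity on $\K_*(B)$ and on $\K_*(A)$. We use the UCT in the following form;
see \cite[15.6, 17.6 and 23.1.1]{Bl} for the descriptions of $\mathrm{Ext}$ and
$\mathrm{KK}$ involved.

\begin{theorem}[\cite{RS}]\label{uct}
Let $A$ be unital, separable and nuclear, and satisfy the UCT.
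\begin{enumerate}
\item[(i)] Two extensions of $A$ by $B$ with trivial boundary maps which admit a
congruence have the same class in $\mathrm{Ext}(A,B)$. That is, after adding
$*$-homomorphisms $\sigma_i:A\to\M(B)$, not necessarily unital, their Busby maps
are conjugate by a unitary in $M_2(\M(B))$.
\item[(ii)] Every homomorphism $h:\K_0(A)\to\K_0(B)$ is induced by an element of
$\mathrm{KK}(A,B)$, that is, by $*$-homomorphisms $\rho_1,\rho_2:A\to\M(B)$ with
$\rho_1(a)\equiv\rho_2(a)$ for all $a$. In particular,
$h([1]_0)=[\rho_1(1):\rho_2(1)]$.
\end{enumerate}
\end{theorem}

An extension $0\to B\to E\xrightarrow{\pi}A\to0$ is \emph{purely large} if, for
every $x\in E\setminus B$, the algebra $\overline{xBx^*}$ has a stable subalgebra
which is full in $B$. Such an extension is essential, and we regard $E$ as a
subalgebra of $\M(B)$.

\begin{theorem}[{\cite[Theorem 6]{EK}}]\label{ek}
A unital purely large extension with $A$ separable and nuclear absorbs every
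unital trivial extension. In particular, for every unital $*$-homomorphism
$\eta:A\to\M(B)$,
$$E\cong\{x\oplus\eta(\pi(x)):x\in E\}+M_2(B).$$
\end{theorem}

\section{Latticed total K-theory}\label{sec:inv}

In this section all algebras are separable and of real rank zero.

\subsection{Link with total K-theory}

\begin{definition}[{\cite[Definition 3.9]{ALL}}]
The set $\uV(E)$ consists of the pairs $([p],x)$ with $[p]\in V(E)$ and
$x\in\K'(I_p)$. The sum of $([p],x)$ and $([q],y)$ is $([p\oplus q],x+y)$, where
$x$ and $y$ are first mapped into $\K'(I_{p\oplus q})$. We put
$([p],x)\le([q],y)$ if $[p]\le[q]$ and $x$ maps to $y$ in $\K'(I_q)$.
\end{definition}

Writing $[p]$ for $([p],0)$, we have $V(E)=\{s\in\uV(E):s\ge0\}$. For an ideal $I$
of $E$, the monoid $\uV(I)$ consists of the pairs in $\uV(E)$ with $[p]\in V(I)$.
Let $c_I:\uV(I)\to\uK(I)$ send $([p],x)$ to $([p]_0,x)$, with $x$ mapped into
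$\K'(I)$.

\begin{lemma}\label{groth}
The map $c_I$ identifies $\uK(I)$ with the Grothendieck group of $\uV(I)$.
\end{lemma}

\begin{proof}
Let $(g_k)$ be an increasing approximate unit of projections for $I\otimes\cK$.
Then $\K_0(I)$ is the Grothendieck group of $V(I)$, and
$\K'(I)=\varinjlim\K'(I_{g_k})$. So the image of $c_I$ generates $\uK(I)$.

Suppose $c_I([p],x)=c_I([q],y)$, and choose $[r]\in V(I)$ with $[p]+[r]=[q]+[r]$.
For large $k$ we have $[p],[q],[r]\le[g_k]$, and $x,y$ have the same image in
$\K'(I_{g_k})$. Then $([p],x)+[g_k]=([q],y)+[g_k]$.
\end{proof}

\subsection{Ideals and latticed isomorphisms}

\begin{lemma}\label{ideals}
An isomorphism $\alpha:\uV(E_1)\to\uV(E_2)$ of pre-ordered monoids determines an
isomorphism $\theta$ from the ideal lattice of $E_1$ to that of $E_2$, with
$\alpha(V(I))=V(\theta I)$ and $\alpha(\uV(I))=\uV(\theta I)$.
\end{lemma}

\begin{proof}
Since $\alpha$ preserves the order, it maps $V(E_1)$ onto $V(E_2)$, and \ref{rr0}
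provides $\theta$. An element $s$ lies in $\uV(I)$ if and only if $s+t\in V(I)$
for some $t$, because $([p],x)+([p],-x)=2[p]$ and $V(I)$ is hereditary. Hence
$\alpha(\uV(I))=\uV(\theta I)$.
\end{proof}

By the two lemmas, $\alpha$ induces group isomorphisms
$$\alpha_I:\uK(I)\to\uK(\theta I),\qquad
\alpha_I\circ c_I=c_{\theta I}\circ\alpha,$$
and these commute with the maps induced by inclusions of ideals. We call $\alpha$
a \emph{latticed isomorphism} if every $\alpha_I$ is $\Lambda$-linear. This is the
condition imposed in \cite[Definition 4.7]{ALL}.

\begin{lemma}\label{lift}
Let $\alpha$ be a latticed isomorphism, let $B_1$ be an ideal of $E_1$, and put
$B_2=\theta B_1$. If $B_1,B_2$ are stable and belong to $\cL$, then some
$*$-isomorphism $B_1\to B_2$ agrees with $\alpha_{B_1}$ on $\K_*$.
\end{lemma}

\begin{proof}
Write $B_i=F_i\oplus S_i\oplus O_i$ as in \ref{decomp}. By Lemma~\ref{proj},
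$V(F_i)$ is the set of finite classes in $V(B_i)$. The summands of $S_i$ are the
minimal nonzero ideals $I$ of $B_i$ for which $I\cap F_i=0$ and $\K_*(I)\ne0$. The
ideal $O_i$ is the largest one in $B_i$ meeting $F_i\oplus S_i$ in zero. Therefore
$\theta$ sends $F_1$ to $F_2$, the summands of $S_1$ bijectively to those of
$S_2$, and $O_1$ to $O_2$.

The cone $\uK(F_i)_+$ is the image of $c_{F_i}$, and by stability the scale is the
image of $V(F_i)$. So $\alpha_{F_1}$ lifts by Theorem~\ref{known}(i). For each
summand $I$ of $S_1$, the restriction of $\alpha_I$ to $\K_*$ lifts by (ii).
Finally $O_1\cong O_2$ by (iii), and $\K_*(O_i)=0$. Take the direct sum of these
$*$-isomorphisms.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Absorption}

\begin{lemma}\label{large}
Let $0\to B\to E\to A\to0$ be a unital extension, with $E$ separable of real rank
zero, $A$ simple and $B$ stable. Then $B$ is the largest proper ideal of $E$. If
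$B\ne0$ and $V(B)$ is almost unperforated, the extension is purely large.
\end{lemma}

\begin{proof}
If an ideal $J$ is not contained in $B$, then $J+B=E$. So $E/J\cong B/(B\cap J)$
is both unital and stable, and hence zero. This is the first assertion (cf.\
\cite[Proposition 3.4]{ERR14}).

We claim that $[f]\le[p]$ for all projections $f\in B$ and $p\in E\setminus B$. As
$p$ is full, $[1]\le n[p]$ for some $n$. As $B$ is stable,
$(n+1)[f]\le[1]\le n[p]$. Thus $(n+1)[f]$ is the class of a projection in
$M_n(pBp)$. Since $pBp$ has an approximate unit of projections,
$(n+1)[f]\le n[g]$ for some projection $g\in pBp$. Almost unperforation gives
$[f]\le[g]\le[p]$.

Now let $x\in E\setminus B$. By real rank zero, $\overline{xEx^*}$ contains a
projection $p\notin B$, and then $pBp\subset\overline{xBx^*}$. Choose orthogonal
projections $f_1,f_2,\dots$ in $B$ whose partial sums $q_n$ form an approximate
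unit. By the claim, we can successively choose $v_n\in B$ with
$$v_n^*v_n=f_n,\qquad v_nv_n^*\le p-\sum_{k<n}v_kv_k^*,$$
because the projection on the right is never in $B$. Conjugation by
$v_1+\dots+v_n$ embeds $q_nBq_n$ in $pBp$. These embeddings are compatible, so
they extend to an embedding $B\to pBp$. Its image is stable. It is full in $B$,
since it contains $v_nv_n^*\sim f_n$ for every $n$.
\end{proof}

\subsection{The class of the unit}

\begin{proposition}\label{unit}
Let $0\to B\to E_i\xrightarrow{\pi_i}A\to0$, $i=1,2$, be unital purely large
extensions with trivial boundary maps. Here $B\ne0$ is separable and stable, and
$A$ is separable, nuclear and satisfies the UCT. If there is a congruence $\gamma$
with $\gamma([1_{E_1}]_0)=[1_{E_2}]_0$, then $E_1\cong E_2$.
\end{proposition}

\begin{proof}
Step 1: we embed both algebras in one extension. By Theorem~\ref{uct}(i), there
are $*$-homomorphisms $\sigma_i:A\to\M(B)$ and a unitary $U\in M_2(\M(B))$ such
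that the maps
$$j_1(x)=U\bigl(x\oplus\sigma_1\pi_1(x)\bigr)U^*,\qquad
j_2(x)=x\oplus\sigma_2\pi_2(x)$$
satisfy $j_1(x_1)\equiv j_2(x_2)$ whenever $\pi_1(x_1)=\pi_2(x_2)$. So
$D=j_i(E_i)+M_2(B)$ does not depend on $i$. It is an extension of $A$ by $M_2(B)$,
and each $j_i:E_i\to D$ induces the identity on $\K_*(B)$ and on $\K_*(A)$. In
particular, this extension has trivial boundary maps, so
$\K_0(B)\subset\K_0(D)$.

Step 2: we make the two units equivalent. The map
$j_{1*}-j_{2*}\gamma:\K_0(E_1)\to\K_0(D)$ vanishes on $\K_0(B)$ and takes values
in $\K_0(B)$. It therefore equals $h\circ\pi_{1*}$ for a homomorphism
$h:\K_0(A)\to\K_0(B)$. Evaluating at the unit and using \ref{codim}(a), we get
$$[j_1(1):j_2(1)]=h([1_A]_0).$$
Let $(\rho_1,\rho_2)$ induce $-h$, as in Theorem~\ref{uct}(ii). The projections
$P_i=j_i(1)\oplus\rho_i(1)$ then satisfy $[P_1:P_2]=0$. Take $n$ and $v$ for
$P_1,P_2$ from \ref{codim}(b). Since $B$ is stable, $\M(B)$ contains a unital copy
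of the bounded operators on $\ell^2$, so there is a unital $*$-homomorphism
$\omega:A\to M_n(\M(B))$. Put
$$\psi_i=j_i\oplus\rho_i\pi_i\oplus\omega\pi_i,\qquad
C=\psi_i(E_i)+M_{n+3}(B).$$
Again $C$ does not depend on $i$. We have $v^*v=\psi_1(1)$ and $vv^*=\psi_2(1)$.
Moreover $v\in C$, because $v\equiv\psi_1(1)$. Hence
$$\psi_1(1)\,C\,\psi_1(1)\cong\psi_2(1)\,C\,\psi_2(1).$$

Step 3: these corners are $E_1$ and $E_2$. Up to unitary conjugation,
$\psi_i(x)=x\oplus\eta_i\pi_i(x)$, where $\eta_i=\sigma_i\oplus\rho_i\oplus\omega$.
By \eqref{stab}, there is a column $w_i$ over $\M(B)$ with $w_i^*w_i=1$ and
$w_iw_i^*=\eta_i(1)$. Conjugation by $1\oplus w_i$ identifies
$\psi_i(1)\,C\,\psi_i(1)$ with
$$\{x\oplus w_i^*\eta_i(\pi_i(x))w_i:x\in E_i\}+M_2(B).$$
The $*$-homomorphism $w_i^*\eta_i(\cdot)w_i:A\to\M(B)$ is unital, so this algebra
is isomorphic to $E_i$ by Theorem~\ref{ek}.
\end{proof}

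\subsection{Main classification theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \ref{rr0}, each $E_i$ has real rank zero. A $*$-isomorphism clearly induces a
latticed isomorphism preserving $[1]$. Conversely, let $\alpha$ be such a latticed
isomorphism, and let $\gamma$ be the restriction of $\alpha_{E_1}$ to $\K_*$.

By Lemma~\ref{large}, $B_i$ is the largest proper ideal of $E_i$, so
$\theta B_1=B_2$. Lemma~\ref{lift} gives a $*$-isomorphism $\phi_0:B_1\to B_2$
which induces the restriction of $\gamma$ to $\K_*(B_1)\subset\K_*(E_1)$.

As the boundary maps vanish, $\gamma$ descends to an isomorphism
$\beta:\K_*(A_1)\to\K_*(A_2)$ preserving $[1]_0$. Projections lift, so
$\K_0^+(A_i)$ is the image of $V(E_i)$, and $\beta$ maps $\K_0^+(A_1)$ onto
$\K_0^+(A_2)$. Now $-[1]_0$ is positive in a unital Kirchberg algebra, where
$2[1]\le[1]$. It is not positive in a unital \AHD{} algebra, where $V$ is
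cancellative. Thus $A_1$ and $A_2$ are of the same kind, and by
Theorem~\ref{known}(i) or (ii), $\beta$ is induced by a $*$-isomorphism
$\phi_1:A_1\to A_2$.

If $B_1=0$, we are done. Otherwise, use $\phi_0$ and $\phi_1$ to regard $e_1$ as
an extension of $A_2$ by $B_2$. Then $\gamma$ is a congruence preserving the class
of the unit. Both extensions are purely large by Lemmas~\ref{proj}
and~\ref{large}. Proposition~\ref{unit} gives $E_1\cong E_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{scale}]
Let $\alpha$ be the given isomorphism. Since
$\Delta(E_i)=\{v\in V(E_i):v\le[1]\}$, we have $\alpha([1])=[p]$ for a projection
$p\in E_2$ with $[1]\le[p]$. In particular $p$ is full. If $1_{E_2}$ is finite,
then $p=1$ and Theorem~\ref{main} applies.

In general, $pB_2p\cong B_2$ by \eqref{stab}. If $A_2$ is an \AHD{} algebra, then
$\pi_2(p)=1$ by finiteness. Otherwise $\pi_2(p)A_2\pi_2(p)$ is a UCT Kirchberg
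algebra. The inclusion of the full corner $pE_2p$ in $E_2$ identifies the ideal
lattices, the monoids $V$, the total K-theory of corresponding ideals, and the
six-term sequences. So $pE_2p$ is an extension as in Theorem~\ref{main}, and
$\alpha$ becomes a latticed isomorphism $\uV(E_1)\to\uV(pE_2p)$ preserving the
unit. Hence $E_1\cong pE_2p$.
\end{proof}

\begin{example}\label{ex}
The corner in Corollary~\ref{scale} cannot be omitted. Let
$E_1=\cO_3\otimes\widetilde{\cK}$ and $E_2=M_2(E_1)$. These are split unital
extensions of $\cO_3$ and $M_2(\cO_3)$ by $\cO_3\otimes\cK$, so they satisfy the
hypotheses of Theorem~\ref{main}. The corner embedding $E_1\to E_2$ induces a
latticed isomorphism. Both units are properly infinite, so $\Delta(E_i)=V(E_i)$
and the scales correspond. However, $[1_{E_1}]_0$ has order two, since
$\K_0(\cO_3)=\mathbb Z_2$ is generated by the unit and the extension splits
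unitally. Consequently $[1_{E_2}]_0=0$, and $E_1\not\cong E_2$.
\end{example}

\begin{remark}
The proof uses the coefficient and Bockstein operations only on the single ideal
$F_1$. It also allows arbitrary $\cO_2$-stable summands in $\cL$, as in
\cite[Theorem 1.2]{ALL}. The proof in \cite[Section 5]{ALL} is written for direct
sums of indecomposable ones, which excludes $C(X)\otimes\cO_2\otimes\cK$ with $X$
the Cantor set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL}
Q. An, C. Li and Z. Liu. A latticed total K-theory. arXiv:2408.15941 (2024).

\bibitem{AL}
Q. An and Z. Liu. Total Cuntz semigroup, extension, and Elliott conjecture with
real rank zero. Proc. Lond. Math. Soc. (3), 128 (4) (2024), e12595.

\bibitem{Bl}
B. Blackadar. K-Theory for Operator Algebras. Second edition. Cambridge University
Press, 1998.

\bibitem{BG}
B. Bouwen and J. Gabe. Towards a unified approach for classifying simple nuclear
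C*-algebras. arXiv:2412.15968 (2024).

\bibitem{BDF}
L. G. Brown, R. G. Douglas and P. A. Fillmore. Unitary equivalence modulo the
compact operators and extensions of C*-algebras. Lecture Notes in Math. 345,
Springer, 1973, 58--128.

\bibitem{BP}
L. G. Brown and G. K. Pedersen. C*-algebras of real rank zero. J. Funct. Anal., 99
(1991), 131--149.

\bibitem{DG}
M. Dadarlat and G. Gong. A classification result for approximately homogeneous
C*-algebras of real rank zero. Geom. Funct. Anal., 7 (4) (1997), 646--711.

\bibitem{ERR09}
S. Eilers, G. Restorff and E. Ruiz. Classification of extensions of classifiable
C*-algebras. Adv. Math., 222 (6) (2009), 2153--2172.

\bibitem{ERR14}
S. Eilers, G. Restorff and E. Ruiz. The ordered K-theory of a full extension.
Canad. J. Math., 66 (3) (2014), 596--625.

\bibitem{EK}
G. A. Elliott and D. Kucerovsky. An abstract Voiculescu--Brown--Douglas--Fillmore
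absorption theorem. Pacific J. Math., 198 (2) (2001), 385--409.

\bibitem{Gabe}
J. Gabe. A new proof of Kirchberg's $\cO_2$-stable classification. J. Reine Angew.
Math., 761 (2020), 247--289.

\bibitem{GR}
J. Gabe and E. Ruiz. The unital Ext-groups and classification of C*-algebras.
Glasgow Math. J., 62 (2020), 201--231.

\bibitem{HR}
J. Hjelmborg and M. R\o rdam. On stability of C*-algebras. J. Funct. Anal., 155
(1998), 153--170.

\bibitem{KR}
E. Kirchberg and M. R\o rdam. Non-simple purely infinite C*-algebras. Amer. J.
Math., 122 (2000), 637--666.

\bibitem{KN}
D. Kucerovsky and P. W. Ng. The corona factorization property and approximate
unitary equivalence. Houston J. Math., 32 (2) (2006), 531--550.

\bibitem{LR}
H. Lin and M. R\o rdam. Extensions of inductive limits of circle algebras. J.
London Math. Soc., 51 (2) (1995), 603--613.

\bibitem{MT}
V. Manuilov and K. Thomsen. The group of unital C*-extensions.
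arXiv:math/0501472 (2005).

\bibitem{OPR}
E. Ortega, F. Perera and M. R\o rdam. The corona factorization property and
refinement monoids. Trans. Amer. Math. Soc., 363 (2011), 4505--4525.

\bibitem{R97}
M. R\o rdam. Classification of extensions of certain C*-algebras by their six term
exact sequences in K-theory. Math. Ann., 308 (1997), 93--117.

\bibitem{Rbook}
M. R\o rdam. Classification of Nuclear, Simple C*-algebras. Encyclopaedia Math.
Sci. 126, Springer, 2002.

\bibitem{RS}
J. Rosenberg and C. Schochet. The K\"unneth theorem and the universal coefficient
theorem for Kasparov's generalized K-functor. Duke Math. J., 55 (1987), 431--474.

\bibitem{W}
C. Wei. On the classification of certain unital extensions of C*-algebras. Houston
J. Math., 41 (3) (2015), 965--991.

\bibitem{Z}
S. Zhang. A Riesz decomposition property and ideal structure of multiplier
algebras. J. Operator Theory, 24 (1990), 209--225.

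\end{thebibliography}
\end{document}
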